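\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Two-point Interpolation and the Determinant Criterion for Injectivity in Networks of Interacting Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Wiuf and Feliu on networks of interacting species. For a given pattern of influences, the theorem states that injectivity for all strictly monotonic kinetics, injectivity for all power-law kinetics and a sign condition on one symbolic determinant are equivalent. We derive it from two interpolation lemmas. The first replaces a monotonic kinetics by a matrix and amounts to comparing two signs. The second replaces a matrix by a power-law kinetics and is an explicit formula. The argument covers discontinuous kinetics and points on the boundary of the orthant. It uses no Jacobian criterion, no expansion of the determinant and no result about a fixed kinetic order. Further, we show by example that two of the original definitions have to be made precise at the boundary.
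\end{abstract}

\section{Introduction}

Many models in chemistry, cell biology and ecology describe species that are produced and consumed by a list of reactions. The concentrations then obey a system $\dot c=AK(c)$, where the matrix $A$ records the net effect of each reaction and the kinetics $K$ gives the rates. Usually $A$ is known exactly, while of $K$ one might only know which species speed up a reaction and which slow it down. It is therefore useful to have conclusions that depend on this sign information alone.

One such conclusion is the absence of multiple steady states. It holds whenever $AK$ is injective on each of the affine subspaces to which the dynamics is confined. Criteria for injectivity are available for mass-action kinetics \cite{CF,FW}, for differentiable kinetics in open networks \cite{BDB,BC} and for weakly monotonic kinetics \cite{SF}. Wiuf and Feliu \cite[Th.~10.1]{WF} proved that injectivity for all strictly monotonic kinetics with a given sign pattern can be tested on power-law kinetics, and that it is decided by the sign of a determinant. Their statement includes certain pairs of points on the boundary of the orthant, called non-overlapping. Their proof combines a Jacobian criterion for a fixed kinetic order, a Cauchy--Binet expansion and a case-by-case construction of exponents.

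The aim of this paper is to prove the same theorem from two identities,
$$K(a)-K(b)=V(a-b)\qquad\text{and}\qquad (\one+x)^W=\one+Vx .$$
In the first, a monotonic kinetics $K$ and two points are given and we find the matrix $V$. In the second, $V$ and a small vector $x$ are given and we find the matrix of exponents $W$. The sign pattern is preserved both times. A failure of injectivity thus passes from a monotonic kinetics to a matrix, and from the matrix to a power-law kinetics, which is again monotonic. This closes the circle of implications.

Parts of the theorem have been revisited in \cite{MFR,BP,FMR}. The simplest treatment known to us is that of Feliu, M\"uller and Regensburger \cite[Prop.~3.9]{FMR}. It is confined to the open orthant and, like the original proof, goes through the theory of a fixed kinetic order. Our proof does without that theory, and the boundary costs it one additional case. The use of the first identity is not new, and the second reverses a computation in \cite{FMR}. Section~\ref{sec:relation} gives the details.

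Two definitions in \cite{WF} admit a literal reading under which the theorem fails at the boundary. We adopt the reading on which the proof in \cite{WF} relies. The counterexamples are given in Section~\ref{sec:boundary}, together with conditions under which the literal reading is covered too.

The paper is arranged as follows. Sections~\ref{sec:notation} and~\ref{sec:kinetics} contain the notation and the definitions. In Section~\ref{sec:interp} we state the two interpolation lemmas, and in Section~\ref{sec:main} the theorem. Sections~\ref{sec:boundary} and~\ref{sec:relation} concern the boundary and earlier work. The proofs are collected in the Appendix and depend on none of the cited results.

\section{Notation}\label{sec:notation}

We write $\R_+$ for the positive and $\oR_+$ for the non-negative real numbers, and $\one$ for a vector of ones. The support of $c\in\R^n$ is $\supp(c)=\{i\mid c_i\neq0\}$, and $a\wedge b$ is the coordinate-wise minimum of $a$ and $b$. Signs are identified with the numbers $-1,0,1$.

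Species are indexed by $i=1,\dots,n$ and reactions by $j=1,\dots,m$. The $j$-th row of an $m\times n$ matrix $V=(v_{j,i})$ is $v_j$. We put $c^{v_j}=\prod_i c_i^{v_{j,i}}$, with $0^0=1$, and $c^V=(c^{v_1},\dots,c^{v_m})$.

\section{Kinetics and influence specifications}\label{sec:kinetics}

In this section we recall the setting of \cite{WF}. Throughout, $A$ is a real $n\times m$ matrix of rank $s$, and $Z$ is an \emph{influence specification}, that is, an $m\times n$ matrix of signs. We let
$$z_j^+=\{i\mid z_{j,i}=1\},\qquad \Sigma(Z)=\{V\in\R^{m\times n}\mid \sign(v_{j,i})=z_{j,i}\text{ for all }j,i\}.$$

\subsection{Classes of kinetics}

\begin{definition}
A \emph{kinetics} is a map $K\colon\Omega_K\to\oR^m_+$ whose domain satisfies $\R^n_+\subseteq\Omega_K\subseteq\oR^n_+$ and is closed under $\wedge$. It \emph{respects} $Z$ if each $K_j$ is positive exactly on the set
$$\Omega_K(z_j^+)=\{c\in\Omega_K\mid z_j^+\subseteq\supp(c)\}.$$
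\end{definition}

Write $a\succeq_j b$ if $z_{j,i}(a_i-b_i)\geq0$ for all $i$. In words, on the way from $b$ to $a$ no enhancer of reaction $j$ is lowered and no inhibitor is raised.

\begin{definition}\label{def:mono}
A kinetics $K$ that respects $Z$ is \emph{strictly monotonic} if, for every $j$ and all $a\succeq_j b$ in $\Omega_K(z_j^+)$,
\begin{equation}\label{mono}
\sign\big(K_j(a)-K_j(b)\big)=\sign\big(z_j\cdot(a-b)\big).
\end{equation}
The set of these kinetics is denoted by $\cK(Z)$.
\end{definition}

For pairs that differ only in coordinate $i$, condition \eqref{mono} says that $K_j$ is strictly increasing, strictly decreasing or constant in $c_i$, according to $z_{j,i}$. This is the wording in \cite{WF}, where the proofs also apply it to several coordinates at once. On the usual domains, such as $\R^n_+$ and $\oR^n_+$, there is no difference. Other domains are treated in Section~\ref{sec:boundary}.

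\begin{lemma}\label{lem:product}
If $\Omega_K$ is a product of intervals, then it suffices to check \eqref{mono} for pairs that differ in one coordinate.
\end{lemma}

\begin{definition}\label{def:diff}
A kinetics $K$ that respects $Z$ is \emph{differentiable with respect to $Z$} if it is continuous on $\Omega_K$, and differentiable on $\R^n_+$ with all its Jacobian matrices in $\Sigma(Z)$. The set of such kinetics in $\cK(Z)$ is denoted by $\cK^d(Z)$.

The set $\cK^g(Z)$ consists of the \emph{power-law kinetics} $K_j(c)=k_jc^{v_j}$ with rate constants $k_j>0$ and kinetic order $V\in\Sigma(Z)$. Their domain consists of all $c\in\oR^n_+$ such that $c_i>0$ whenever some $v_{j,i}$ is negative.
\end{definition}

The domain of a power-law kinetics is a product of intervals, and on $\Omega_K(z_j^+)$ every factor $c_i^{v_{j,i}}$ is positive. Hence Lemma~\ref{lem:product} gives
\begin{equation}\label{inclusions}
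\cK^g(Z)\subseteq\cK^d(Z)\subseteq\cK(Z).
\end{equation}

\subsection{Injectivity and sign-nonsingularity}

Two vectors $a,b\in\oR^n_+$ are \emph{stoichiometrically compatible} if $a-b\in\im(A)$. They are \emph{non-overlapping} if, for every $j$, at least one of $\supp(a)$ and $\supp(b)$ contains $z_j^+$. Positive vectors are always non-overlapping.

\begin{definition}
Let $\cK_0\subseteq\cK(Z)$. The matrix $A$ is \emph{$Z$-injective} over $\cK_0$ if $AK(a)\neq AK(b)$ for all $K\in\cK_0$ and all distinct, stoichiometrically compatible and non-overlapping $a,b\in\Omega_K$. It is \emph{injective} over $\cK_0$ if this holds whenever, in addition, $a,b\in\R^n_+$.
\end{definition}

Put $d=n-s$. After reordering the species, $\im(A)^\perp$ has a basis $\omega^1,\dots,\omega^d$ whose first $d$ coordinates form the identity matrix. For an $n\times n$ matrix $M$, let $\widetilde M$ be the result of replacing the first $d$ rows of $M$ by $\omega^1,\dots,\omega^d$.

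\begin{definition}
$Z$ is \emph{$A$-sign-nonsingular} ($A$-SNS) if $\det(\widetilde{AV})$ has the same non-zero sign for all $V\in\Sigma(Z)$.
\end{definition}

We use this property only in the following well-known form (compare \cite[Section~5]{WF}).

\begin{lemma}\label{lem:kernel}
$Z$ is $A$-SNS if and only if $AVx\neq0$ for all $V\in\Sigma(Z)$ and all non-zero $x\in\im(A)$.
\end{lemma}

\begin{example}\label{ex:run}
Consider the reactions $S_1\to S_2$ and $S_2\to S_1$, and let $S_2$ have influence $\varepsilon\in\{-1,0,1\}$ on its own formation. Then
$$A=\begin{pmatrix}-1&1\\1&-1\end{pmatrix},\qquad Z=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix},\qquad \det(\widetilde{AV})=v_{1,2}-v_{1,1}-v_{2,2}.$$
Thus $Z$ is $A$-SNS if and only if $\varepsilon\neq1$.
\end{example}

\section{Interpolation at two points}\label{sec:interp}

The first lemma passes from a kinetics to a matrix. It needs neither continuity of $K$ nor convexity of $\Omega_K$.

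\begin{lemma}\label{lem:secant}
Let $K\in\cK(Z)$ and let $a,b\in\Omega_K$ be non-overlapping. Then there is $V\in\Sigma(Z)$ such that
$$K(a)-K(b)=V(a-b).$$
\end{lemma}

The reason is that each reaction can be treated on its own. If the changes from $b$ to $a$ push the rate in opposite directions, then suitable weights produce any value we like. If they do not, then monotonicity gives the right sign and it only remains to scale.

The second lemma passes from a matrix back to a kinetics. Let $\ell(t)=\log(1+t)/t$, with $\ell(0)=1$. This function is positive for all $t>-1$.

\begin{lemma}\label{lem:power}
Let $V\in\Sigma(Z)$, $x\in\R^n$ and $y=Vx$, and assume that $\one+x$ and $\one+y$ are positive. Define $W$ by
$$w_{j,i}=\frac{\ell(y_j)}{\ell(x_i)}\,v_{j,i}.$$
Then $W\in\Sigma(Z)$ and $(\one+x)^W=\one+y$.
\end{lemma}

\section{The determinant criterion}\label{sec:main}

We can now state the theorem of Wiuf and Feliu.

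\begin{theorem}[{\cite[Th.~10.1]{WF}}]\label{thm:main}
For every $n\times m$ matrix $A$ and every $m\times n$ influence specification $Z$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is $Z$-injective over $\cK(Z)$.
\item $A$ is $Z$-injective over $\cK^d(Z)$.
\item $A$ is injective over $\cK^g(Z)$.
\item $Z$ is $A$-SNS.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:power} yields that (iii) implies (iv), and Lemma~\ref{lem:secant} that (iv) implies (i). The proof shows slightly more: in (iii) one may take all rate constants equal to $1$ and one of the two points equal to $\one$.

\begin{example}
In Example~\ref{ex:run}, the matrix $A$ is $Z$-injective over $\cK(Z)$ if $\varepsilon\neq1$. If $\varepsilon=1$, the determinant vanishes at $v_1=(1,2)$, $v_2=(0,1)$. For $x=(-\frac12,\frac12)\in\im(A)$ we get $y=(\frac12,\frac12)\in\ker(A)$, and Lemma~\ref{lem:power} returns the kinetics
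$$K_1(c)=c_1^{\log_2(3/2)}c_2^2,\qquad K_2(c)=c_2 .$$
Indeed, $AK$ vanishes at both of the compatible points $(1,1)$ and $(\frac12,\frac32)$.
\end{example}

\section{Monotonicity at the boundary}\label{sec:boundary}

Definition~\ref{def:mono} lets several coordinates move at once, and Definition~\ref{def:diff} requires the members of $\cK^d(Z)$ to lie in $\cK(Z)$. The latter inclusion is asserted without proof in \cite[Section~9.1]{WF}, and $Z$-injectivity is defined there only for subsets of $\cK(Z)$. The next two examples show that neither requirement can simply be dropped. In both, $n=2$, $m=1$ and $Z=(-1,-1)$, so that all pairs are non-overlapping.

\begin{example}
Let $\Omega_K=\R^2_+\cup\{0\}$, with $K(c)=1/(1+c_1c_2)$ on $\R^2_+$ and $K(0)=\frac12$. No point of $\Omega_K$ differs from $0$ in exactly one coordinate, so $K$ is strictly decreasing in each coordinate separately. For $A=(1,1)^t$ we have $\det(\widetilde{AV})=v_{1,1}+v_{1,2}<0$, so $Z$ is $A$-SNS. Nevertheless $K(0,0)=K(1,1)$.
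\end{example}

\begin{example}
The kinetics $K(c)=1/(1+c_1c_2)$ on $\oR^2_+$ is differentiable with respect to $Z$. For $A=(0,1)^t$ we have $\det(\widetilde{AV})=v_{1,2}<0$, so $Z$ is $A$-SNS. Nevertheless $K(0,1)=K(0,2)$.
\end{example}

The first example needs a discontinuity, and the second needs a species that is absent from both points.

\begin{proposition}\label{prop:boundary}
Let $K$ be a kinetics that respects $Z$.
\begin{enumerate}[(i)]
\item If $K$ is continuous, then it suffices to check \eqref{mono} for pairs that differ in one coordinate, whatever the domain.
\item If $K$ is differentiable with respect to $Z$, then the conclusion of Lemma~\ref{lem:secant} holds for all $a,b\in\Omega_K$ with $a+b\in\R^n_+$.
\end{enumerate}
\end{proposition}

By part (i) and Lemma~\ref{lem:product}, the two readings of strict monotonicity agree unless $K$ is discontinuous and its domain is not a product. By part (ii), which can replace Lemma~\ref{lem:secant} in the proof, statement (ii) of Theorem~\ref{thm:main} extends to all kinetics that are differentiable with respect to $Z$, for pairs with $a+b\in\R^n_+$. Every non-overlapping pair is of this kind if each species has positive influence on some reaction.

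\section{Concordance and classes of matrices}\label{sec:relation}

Shinar and Feinberg \cite{SF} characterize injectivity for weakly monotonic kinetics by concordance, a condition on the signs of a vector in $\im(A)$ and a vector in $\ker(A)$. They also show that power-law kinetics suffice as test cases. The idea of comparing the signs of $a-b$ and $K(a)-K(b)$ one reaction at a time comes from their work and from \cite{WF}, and \cite[Prop.~3.10]{FMR} expresses the solvability of $y=Vx$ by such signs. For differentiable maps, the use of mean value theorems is classical; see \cite{Gouze} and the account in \cite[Section~4]{FMR}. Proposition~\ref{prop:boundary}(ii) is an instance of it, and the condition that $a$ and $b$ share no facet of the orthant appears in \cite{BP}.

The closest work is \cite{FMR}, which makes the identity of Lemma~\ref{lem:secant} the basis of a general framework. On $\R^n_+$ it obtains the equivalence of (i), (iii) and the condition in Lemma~\ref{lem:kernel}, also for more general sign patterns and subspaces. Our argument differs from it in both directions.

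For sufficiency, the entries of $V$ are computed in \cite[Lemma~3.3]{FMR} as difference quotients along the edges of the box spanned by $a$ and $b$. This does not reach the boundary statement. For $K(c)=c_1c_2$ and the non-overlapping points $a=(1,1)$, $b=(0,0)$, either route has a zero quotient, so the resulting matrix is not in $\Sigma(Z)$. The proof of Lemma~\ref{lem:secant} computes no partial quotients and only compares the signs of two numbers.

For necessity, \cite{FMR} first treats a fixed kinetic order, using \cite[Lemmas~2.3 and~2.4]{MFR}. One constructs two points with prescribed difference and prescribed ratio, passes to sign vectors, adjusts the rate constants, and finally takes the union over all kinetic orders. Since Theorem~\ref{thm:main} lets the kinetic order vary, these steps can be omitted. We fix the points and the rate constants and solve for the exponents. Exponents are also the unknowns in the proof in \cite{WF}, where they are found by cases with the help of a small parameter. Starting from a matrix instead of a kinetics turns this into the formula of Lemma~\ref{lem:power}, which is the diagonal rescaling in the proof of \cite[Prop.~3.6(a)]{FMR} read backwards. In exchange, our argument says nothing about any single kinetic order.

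\appendix

\section{Proofs}

\begin{proof}[\bf Proof of Lemma~\ref{lem:product}]
The set $\Omega_K(z_j^+)$ is again a product. Given $a\succeq_j b$ in it, replace the coordinates of $b$ by those of $a$, one after the other. The $i$-th replacement changes $K_j$ by an amount with the sign of $z_{j,i}(a_i-b_i)\geq0$. Adding the changes gives \eqref{mono}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:kernel}]
The set $\Sigma(Z)$ is convex, so $Z$ is $A$-SNS if and only if $\widetilde{AV}$ is non-singular for all $V\in\Sigma(Z)$. The equation $\widetilde{AV}x=0$ says that $x\in\im(A)$ and that the last $s$ coordinates of $u=AVx$ vanish. The latter is equivalent to $u=0$, since it gives $u_i=\omega^i\cdot u=0$ for $i\leq d$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:secant}]
Fix $j$, and put $t_i=z_{j,i}(a_i-b_i)$ and $\Delta=K_j(a)-K_j(b)$. We need $p\in\R^n_+$ with $p\cdot t=\Delta$, for then $v_{j,i}=p_iz_{j,i}$ defines the $j$-th row of $V$.

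If $t$ has a positive and a negative entry, then $p\cdot t$ takes every real value on $\R^n_+$ and we are done. Otherwise we may assume that $a\succeq_j b$, because interchanging $a$ and $b$ negates both $t$ and $\Delta$. A multiple of $\one$ serves as $p$ once we know that $\Delta$ and $\sum_it_i$ have the same sign.

If $b\in\Omega_K(z_j^+)$, then also $a\in\Omega_K(z_j^+)$, since $a_i\geq b_i$ for $i\in z_j^+$, and the signs agree by \eqref{mono}. If $b\notin\Omega_K(z_j^+)$, then $a\in\Omega_K(z_j^+)$, since the pair is non-overlapping. In this case $K_j(a)>0=K_j(b)$, and $a_i>0=b_i$ for some $i\in z_j^+$, so both numbers are positive.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:power}]
We have $W\in\Sigma(Z)$ because $\ell$ is positive. Further, for every $j$,
\[
\sum_i w_{j,i}\log(1+x_i)=\ell(y_j)\sum_i v_{j,i}x_i=\ell(y_j)\,y_j=\log(1+y_j).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
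By \eqref{inclusions}, (i) implies (ii) and (ii) implies (iii).

Suppose that (iv) fails. By Lemma~\ref{lem:kernel}, $AVx=0$ for some $V\in\Sigma(Z)$ and some non-zero $x\in\im(A)$. Scale $x$ so that $\one+x$ and $\one+Vx$ are positive, and take $W$ from Lemma~\ref{lem:power}. The kinetics $K(c)=c^W$ belongs to $\cK^g(Z)$ and satisfies
$$AK(\one+x)-AK(\one)=AVx=0.$$
Hence (iii) fails.

Suppose that (iv) holds. Let $K\in\cK(Z)$, and let $a,b\in\Omega_K$ be distinct, stoichiometrically compatible and non-overlapping. With $V$ from Lemma~\ref{lem:secant}, Lemma~\ref{lem:kernel} gives
$$AK(a)-AK(b)=AV(a-b)\neq0.$$
Hence (i) holds.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:boundary}]
(i) Let $a\succeq_j b$ in $\Omega_K(z_j^+)$. By Lemma~\ref{lem:product} applied on $\R^n_+$, we have $K_j(a+\tau\one)\geq K_j(b+\tau\one)$ for $\tau>0$. Letting $\tau\to0$ shows that $K_j(a)\geq K_j(b)$ for every such pair. If $z_j\cdot(a-b)=0$, then also $b\succeq_j a$, and equality follows.

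Otherwise choose $i$ with $z_{j,i}(a_i-b_i)>0$. Let $e$ be the one of $a,b$ with the larger $i$-th coordinate, and obtain $c$ from $e$ by lowering this coordinate to $(a_i+b_i)/2>0$. Then $c$ is the minimum of $e$ and a positive vector, and has the same support as $e$, so $c\in\Omega_K(z_j^+)$. Since $a\succeq_j c\succeq_j b$, we get $K_j(a)\geq K_j(c)\geq K_j(b)$. One of these inequalities is strict, because $c$ and $e$ differ only in coordinate $i$ and $z_{j,i}\neq0$.

(ii) The open segment between $a$ and $b$ lies in $\R^n_+$, and $K_j$ is continuous on the closed segment. By the mean value theorem, $K_j(a)-K_j(b)=\nabla K_j(\xi_j)\cdot(a-b)$ for some $\xi_j\in\R^n_+$. Take $v_j=\nabla K_j(\xi_j)$.
\end{proof}

\end{document}
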